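\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\bs}{\boldsymbol}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\nc}{\mathrm N}
\newcommand{\im}{\mathrm i}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\zer}{\operatorname{zer}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Optimal-rate distributed generalized Nash equilibrium seeking in monotone aggregative games on time-varying digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
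We give a fully-distributed algorithm that converges to a variational generalized Nash equilibrium in monotone, Lipschitz aggregative games with affine coupling constraints, on time-varying directed networks. It uses one communication round per iteration, its step sizes do not vanish and require no global information, and the KKT residual of its last iterate is $O(1/k)$. A tuned version has optimal gradient and communication complexity, up to an absolute constant. The algorithm couples an anchored reflected-gradient step with second-order dynamic tracking. We also answer a question of Belgioioso, Nedi\'c and Grammatico, by exhibiting a game on which their algorithm fails with fixed step sizes, however small.
\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} an aggregative game, the cost of each agent depends on its own decision and on the average decision of the population. Such games model competition for a shared resource, for instance electric power or road capacity, and the limits of the resource couple the feasible sets of the agents. The natural solution concept is then the generalized Nash equilibrium (GNE). When no coordinator broadcasts the average, the agents must estimate it from the messages of their neighbors while they optimize. This is the \emph{partial-decision information} setting.

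Koshal, Nedi\'c and Shanbhag \cite{KNS} estimate the average by dynamic tracking, in strictly monotone games without coupling constraints. Belgioioso, Nedi\'c and Grammatico \cite{BNG} extend this approach to affine coupling constraints on time-varying networks. Their main result \cite[Th.~2]{BNG} establishes convergence, without a rate, under four restrictions: the pseudo-gradient is cocoercive, the mixing matrices are doubly stochastic, the relaxation steps vanish, and the dual iterates are assumed to be bounded. They ask whether their algorithm also converges with fixed steps, and whether double stochasticity can be relaxed.

Fixed steps are well understood under strong monotonicity. We refer to \cite{GP,BBG,Car,LPAL} for games with coupling constraints on static graphs, and to \cite{BG,NNN} for games without coupling constraints on time-varying graphs.

Much less is known for merely monotone games. The authors of \cite{LSC} use Tikhonov regularization with vanishing steps. The best rate that we know for a single-loop method is due to Tatarenko and Nedi\'c \cite{TN}. It is $O(k^{-1/2+\varepsilon})$ for the gap function at an averaged iterate, on a static undirected graph and without coupling constraints. By contrast, centralized methods based on Halpern's anchoring \cite{Hal} attain $O(1/k)$ for the residual of the last iterate \cite{YR,CZ,LSWZZ}. Accelerated rates were recently obtained on static undirected graphs for sums of operators that are \emph{individually} monotone \cite{NNT}. That hypothesis fails under partial-decision information, where the gradient of an agent is not a monotone function of its estimates.

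\subsubsection*{Contribution}
We remove all four restrictions of \cite[Th.~2]{BNG} and recover the centralized rate.
\begin{itemize}
\item We design a single-loop algorithm that converges for merely monotone games, on time-varying digraphs with column-stochastic weights, with last-iterate residual $O(1/k)$. Each agent tunes its own step size, which has a positive limit (Theorem~\ref{th:main}).
\item With fixed steps, the bound is explicit (Theorem~\ref{th:fixed}). A tuned version is optimal, among zero-respecting methods, in both the accuracy and the mixing time of the network (Corollary~\ref{cor:opt}, Theorem~\ref{th:lower}). Restarts give linear convergence under an error bound (Corollary~\ref{cor:lin}).
\item We answer the fixed-step question of \cite{BNG} in the negative, with one two-player game that serves for all step sizes (Theorem~\ref{th:counter}).
\end{itemize}
Several ingredients are known. With exact averages, our update is a variant of the accelerated reflected gradient method of Cai and Zheng \cite{CZ}. Higher-order dynamic tracking is due to Zhu and Mart\'inez \cite{ZM}, push-sum to \cite{KDG}, and a small-gain analysis of tracking appears in \cite{NOS}. Our step-size rule is in the spirit of the adaptive gains of \cite{DG} and the player-wise rules of \cite{HAM}. The new observation is that an anchored iteration dissipates a second difference of the iterates, and that the same second difference controls the error of a second-order tracker on an arbitrary time-varying network.

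\subsubsection*{Organization of the paper}
Section~\ref{sec:PS} states the problem, Section~\ref{sec:Alg} presents the algorithm, and Section~\ref{sec:CA} analyzes it. Section~\ref{sec:Sharp} contains the lower bound and the counterexample. Section~\ref{sec:Con} concludes. Technical proofs are in the Appendix.

\subsubsection*{Basic notation}
We write $\bs x=\col(x_1,\dots,x_N)$ for a stacked vector and $\bar x=\frac1N\sum_i x_i$ for its average. An $N\times N$ matrix $A$ acts on stacked vectors as $A\otimes I$, and $\1$ is the vector of ones. The norm $\|\cdot\|$ is the Euclidean or the spectral norm. For $H\succ0$, we set $\langle a,b\rangle_H=a^\top Hb$ and $\|a\|_H^2=\langle a,a\rangle_H$.

\subsubsection*{Operator theoretic definitions}
For a closed convex set $S$, $\proj_S$ is the projection and $\nc_S$ is the normal cone, which is empty outside $S$. A set-valued mapping $T$ is monotone if $\langle p-p',a-a'\rangle\ge0$ whenever $p\in T(a)$ and $p'\in T(a')$. Its set of zeros is $\zer(T)$. A mapping $F$ is $\chi$-cocoercive if $\langle F(a)-F(a'),a-a'\rangle\ge\chi\|F(a)-F(a')\|^2$ for all $a,a'$.

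\section{Problem statement}\label{sec:PS}
Given the decisions of the others, each agent $i\in\mc I=\{1,\dots,N\}$ solves
\begin{equation}\label{eq:game}
\min_{x_i\in\Omega_i}\ J_i(x_i,\bar x)\qquad\text{s.t.}\qquad \sum_{j=1}^N(C_jx_j-c_j)\le0 .
\end{equation}
The data $J_i$, $\Omega_i\subseteq\R^n$, $C_i\in\R^{m\times n}$ and $c_i\in\R^m$ are private. We set $\bs\Omega=\prod_i\Omega_i$, $C=[C_1|\dots|C_N]$ and $c=\sum_ic_i$.

\begin{assumption}\label{as:convex}
Each $\Omega_i$ is non-empty, closed and convex. For each $u\in\frac1N\sum_{j\ne i}\Omega_j$, the function $x\mapsto J_i(x,\frac1Nx+u)$ is convex and continuously differentiable. \hfill$\square$
\end{assumption}

\subsection{Communication networks}
In round $k\ge1$, agent $j$ can send a message to agent $i$ if $(j,i)$ belongs to a set $\mc E_k$ of directed edges. Messages are weighted by a matrix $W(k)=[w_{i,j}(k)]$.

\begin{assumption}\label{as:net}
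There are an integer $Q\ge1$ and $\epsilon\in(0,1)$ such that:
\begin{enumerate}
\item[(i)] the digraph $(\mc I,\bigcup_{\ell=1}^Q\mc E_{k+\ell})$ is strongly connected for all $k\ge0$;
\item[(ii)] $w_{i,j}(k)\ge\epsilon$ if $i=j$ or $(j,i)\in\mc E_k$, and $w_{i,j}(k)=0$ otherwise;
\item[(iii)] $\1^\top W(k)=\1^\top$ for all $k\ge1$. \hfill$\square$
\end{enumerate}
\end{assumption}

Conditions (ii) and (iii) hold if each agent splits its message equally among itself and its out-neighbors. For $k>t\ge0$, define
\[
\Psi(k,t)=W(k)\cdots W(t+1),\qquad \varphi^0=\1,\qquad \varphi^k=\Psi(k,0)\varphi^0,
\]
\[
M(k,t)=\diag(\varphi^k)^{-1}\Psi(k,t)-\tfrac1N\1\1^\top .
\]
The next lemma is the standard mixing estimate for push-sum.

\begin{lemma}\label{lem:mix}
Under Assumption~\ref{as:net}, there are $\theta\ge1$ and $\rho\in(0,1)$ such that $\|M(k,t)\|\le\theta\rho^{k-t}$ for all $k>t\ge0$. \hfill$\square$
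\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:mix}.
\end{IEEEproof}

The network enters our bounds through the constant $\Gamma:=\theta/(1-\rho)^2\ge1$.

\subsection{GNE as zeros of a monotone operator}
Let $F_i(x,\sigma)$ be the gradient at $x'=x$ of $x'\mapsto J_i(x',\sigma+\frac1N(x'-x))$. If $J_i$ is differentiable, then $F_i=\nabla_1J_i+\frac1N\nabla_2J_i$. The pseudo-gradient and the KKT mapping of the game are
\[
F(\bs x)=\col\big(F_i(x_i,\bar x)\big)_{i\in\mc I},\qquad
U(\bs x,\lambda)=\begin{bmatrix}F(\bs x)+C^\top\lambda+\nc_{\bs\Omega}(\bs x)\\ c-C\bs x+\nc_{\R^m_{\ge0}}(\lambda)\end{bmatrix}.
\]
If $0\in U(\bs x^*,\lambda^*)$, then $\bs x^*$ solves all the problems in \eqref{eq:game} with the same multiplier $\lambda^*$. Such a point is a \emph{variational} GNE (v-GNE) \cite{FFP}.

\begin{assumption}\label{as:mon}
$F$ is monotone on $\bs\Omega$, and $\zer(U)\ne\varnothing$. \hfill$\square$
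\end{assumption}

\begin{assumption}\label{as:lip}
There are closed convex sets $\Sigma_i\supseteq\frac1N\sum_j\Omega_j$ and a positive constant $L\ge\max_i\|C_i\|$ such that, for all $i\in\mc I$, $x,x'\in\Omega_i$ and $\sigma,\sigma'\in\Sigma_i$,
\[
\|F_i(x,\sigma)-F_i(x',\sigma')\|\le L\big(\|x-x'\|+\|\sigma-\sigma'\|\big). \tag*{$\square$}
\]
\end{assumption}

The set $\Sigma_i$ is a domain, known to agent $i$, on which its own gradient is Lipschitz. Often $\Sigma_i=\R^n$.

\begin{remark}
Assumptions 1--5 of \cite{BNG} imply ours. Cocoercivity implies monotonicity, compactness and Slater's condition give a zero of $U$ \cite[Prop.~1, Rem.~2]{BNG}, and one can take for $\Sigma_i$ the convex hull of $\bigcup_j\Omega_j$. We need no counterpart of \cite[Assumption 8]{BNG}, which postulates bounded dual iterates. \hfill$\square$
\end{remark}

\section{A distributed GNE seeking algorithm}\label{sec:Alg}
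\subsection{Splitting the dual variable}
We give each agent a share $\lambda_i$ of the multiplier and use the average $\bar\lambda$ as the multiplier itself. The shares need not agree. Let
\[
\omega_i=\col(x_i,\lambda_i),\qquad \Theta_i=\Omega_i\times\R^m_{\ge0},\qquad \bs\Theta=\textstyle\prod_i\Theta_i .
\]
The agents interact only through the average $\bar\xi(\bs\omega)=\frac1N\sum_i\xi_i(\omega_i)$ of the affine mappings
\[
\xi_i(\omega_i)=\col(x_i,\ \lambda_i,\ C_ix_i-c_i)\in\R^{n+2m}.
\]
For arbitrary $\omega_i\in\R^{n+m}$ and $\xi=\col(\sigma,z,y)\in\R^{n+2m}$, define
\[
G_i(\omega_i,\xi)=\col\big(F_i(\proj_{\Omega_i}x_i,\proj_{\Sigma_i}\sigma)+C_i^\top z,\ -y\big).
\]
Finally, set
\[
G(\bs\omega)=\col\big(G_i(\omega_i,\bar\xi(\bs\omega))\big)_{i\in\mc I},\qquad T=G+\nc_{\bs\Theta},\qquad \res(\bs\omega)=\dist(0,T(\bs\omega)).
\]
The mapping $T$ is the extended operator of \cite{BNG} with its consensus term deleted.

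\begin{proposition}\label{pr:T}
Let Assumptions~\ref{as:convex}, \ref{as:mon} and \ref{as:lip} hold.
\begin{enumerate}
\item[(i)] For $\bs\omega\in\bs\Theta$, we have $\dist(0,U(\bs x,\bar\lambda))\le N\res(\bs\omega)$. In particular, if $\bs\omega\in\zer(T)$, then $\bs x$ is a v-GNE with multiplier $\bar\lambda$.
\item[(ii)] $T$ is monotone with closed graph, and $\zer(T)$ is non-empty, closed and convex. \hfill$\square$
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:T}.
\end{IEEEproof}

\subsection{A fully-distributed algorithm via second-order tracking}
Instead of tracking $\bar\xi(\bs\omega^k)$ directly, the agents track the scaled signal $k\bar\xi(\bs\omega^k)$ with a variable $s_i$, and its increment with a variable $v_i$. The push-sum weight $\varphi_i$ compensates for the imbalance of the network.

\medskip
\noindent\begin{minipage}{\columnwidth}
\hrule\smallskip
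\textsc{Algorithm 1.} Anchored v-GNE seeking with second-order tracking
\smallskip\hrule\smallskip
Initialization: each agent $i$ chooses $\omega_i^0\in\Theta_i$, $\alpha_i^1>0$, $\kappa_i\ge0$, and sets $q_i^0=\omega_i^0$, $\varphi_i^0=1$, $v_i^0=\xi_i(\omega_i^0)$, $s_i^0=0$.

For $k=1,2,\dots$ and all $i\in\mc I$:
\begin{align*}
&\text{Communication:}&& \varphi_i^k=\textstyle\sum_jw_{i,j}(k)\varphi_j^{k-1},\qquad \hat v_i^k=\sum_jw_{i,j}(k)v_j^{k-1},\\
&&& \hat s_i^k=\hat v_i^k+\textstyle\sum_jw_{i,j}(k)s_j^{k-1},\\
&\text{Prediction:}&& \hat\omega_i^k=\tfrac1kq_i^{k-1}+\tfrac{k-1}k\omega_i^{k-1},\qquad \hat\xi_i^k=\hat s_i^k/(k\varphi_i^k),\\
&\text{Anchored step:}&& \omega_i^k=\proj_{\Theta_i}\big(\tfrac1k\omega_i^0+\tfrac{k-1}k\omega_i^{k-1}-\alpha_i^kG_i(\hat\omega_i^k,\hat\xi_i^k)\big),\\
&&& q_i^k=k\omega_i^k-(k-1)\omega_i^{k-1},\\
&\text{Tracking:}&& f_i^k=\xi_i(q_i^k)-\xi_i(q_i^{k-1}),\qquad v_i^k=\hat v_i^k+f_i^k,\qquad s_i^k=\hat s_i^k+f_i^k,\\
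&\text{Step size:}&& 1/\alpha_i^{k+1}=1/\alpha_i^k+\kappa_i\|q_i^k-q_i^{k-1}\|^2 .
\end{align*}
\hrule
\end{minipage}
\medskip

In each iteration, an agent evaluates its gradient once and sends one message of $2(n+2m)+1$ numbers, whatever the size of the population. The choice $\kappa_i=0$ gives fixed step sizes.

\section{Convergence analysis}\label{sec:CA}
Assumptions~\ref{as:convex}--\ref{as:lip} are in force throughout this section. The central quantities are
\begin{equation}\label{eq:delta}
\bs\delta^k:=\bs q^k-\bs q^{k-1}=k(\bs\omega^k-\hat{\bs\omega}^k),\qquad \Delta_K:=\Big(\sum_{k=1}^K\|\bs\delta^k\|^2\Big)^{1/2}.
\end{equation}
For $k\ge2$, $\bs\delta^k$ is the second difference of $k\bs\omega^k$. We first bound all the errors by $\Delta_K$, and then use monotonicity to bound $\Delta_K$ by the errors. We will also use that $\bs\omega^k$ is the average of $\bs q^1,\dots,\bs q^k$.

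On $\R^{n+2m}$ we use the norm $\|\col(\sigma,z,y)\|_*^2=\|\sigma\|^2+\|z\|^2+\|y\|^2/L^2$, extended to stacked vectors by summing squares. Since $\|C_i\|\le L$ and projections are nonexpansive,
\begin{align}
\|\xi_i(\omega_i)-\xi_i(\omega_i')\|_*&\le\sqrt2\,\|\omega_i-\omega_i'\|,\label{eq:lipxi}\\
\|G_i(\omega_i,\xi)-G_i(\omega_i',\xi')\|&\le L\|\omega_i-\omega_i'\|+\sqrt2L\|\xi-\xi'\|_* .\label{eq:lipG}
\end{align}
The initial distance and the initial disagreement are
\[
D:=\dist(\bs\omega^0,\zer(T)),\qquad E:=\|\bs v^0-\varphi^0\otimes\bar\xi(\bs\omega^0)\|_* .
\]

\subsection{Analysis of the error sequence}
\begin{lemma}\label{lem:track}
For all $K\ge1$, we have $\frac1N\sum_is_i^K=K\bar\xi(\bs\omega^K)$ and
\[
\Big(\sum_{k=1}^Kk^2\|\hat{\bs\xi}^k-\1\otimes\bar\xi(\bs\omega^k)\|_*^2\Big)^{1/2}\le\Gamma\big(\sqrt2\,\Delta_K+E\big). \tag*{$\square$}
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:track}.
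\end{IEEEproof}

Next, we write Algorithm 1 as an implicit iteration with errors. Let $H_k=\diag(1/\alpha_1^k,\dots,1/\alpha_N^k)$ and $H_0=H_1$, so that $H_{k+1}\succeq H_k$. Define
\[
\bs e^k:=k\Big(G(\bs\omega^k)-\col\big(G_i(\hat\omega_i^k,\hat\xi_i^k)\big)_{i\in\mc I}\Big),\qquad
\bs p^k:=H_k(\bs\omega^0-\bs q^k)+\bs e^k .
\]

\begin{lemma}\label{lem:err}
For all $k,K\ge1$, we have $\bs p^k/k\in T(\bs\omega^k)$ and
\[
\Big(\sum_{k=1}^K\|\bs e^k\|^2\Big)^{1/2}\le\eta(\Delta_K+E),\qquad\text{where }\eta:=3\Gamma L. \tag*{$\square$}
\]
\end{lemma}
\begin{IEEEproof}
The anchored step means that $(\omega_i^0-q_i^k)/(k\alpha_i^k)-G_i(\hat\omega_i^k,\hat\xi_i^k)\in\nc_{\Theta_i}(\omega_i^k)$. Stacking and adding $G(\bs\omega^k)$ gives the inclusion. By \eqref{eq:delta} and \eqref{eq:lipG},
\[
\|\bs e^k\|\le L\|\bs\delta^k\|+\sqrt2Lk\|\hat{\bs\xi}^k-\1\otimes\bar\xi(\bs\omega^k)\|_* .
\]
Lemma~\ref{lem:track} then bounds the $\ell^2$ norm by $(1+2\Gamma)L\Delta_K+\sqrt2\Gamma LE\le\eta(\Delta_K+E)$.
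\end{IEEEproof}

The following dissipation inequality gives the bound in the other direction. It allows each agent to decrease its step size independently.

\begin{lemma}\label{lem:energy}
Let $\bs\omega^*\in\zer(T)$ and $Y_K:=(\Delta_K^2+\|\bs q^K-\bs\omega^*\|^2)^{1/2}$. For all $K\ge1$,
\begin{equation}\label{eq:energy}
\sum_{k=1}^K\|\bs\delta^k\|_{H_{k-1}}^2+\|\bs q^K-\bs\omega^*\|_{H_K}^2\le\|\bs\omega^0-\bs\omega^*\|_{H_K}^2+2\eta(\Delta_K+E)Y_K .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:energy}.
\end{IEEEproof}

\subsection{Self-tuned step sizes}
We can now prove the main result. It requires no knowledge of $L$, $Q$, $\epsilon$ or $\Gamma$.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{as:convex}--\ref{as:lip} hold, and let $\omega_i^0\in\Theta_i$, $\alpha_i^1>0$ and $\kappa_i>0$ be arbitrary. Then Algorithm 1 has the following properties:
\begin{enumerate}
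\item[(i)] $\bs\omega^k$ converges to some $\bs\omega^\circ\in\zer(T)$, and hence $\bs x^k$ converges to a v-GNE of \eqref{eq:game};
\item[(ii)] $\res(\bs\omega^k)=O(1/k)$;
\item[(iii)] $\|\hat\xi_i^k-\bar\xi(\bs\omega^k)\|=o(1/k)$ for all $i$, so every agent learns the equilibrium aggregate and the common multiplier;
\item[(iv)] every step size $\alpha_i^k$ has a positive limit. \hfill$\square$
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
\emph{Step 1: $Y_K$ is bounded.} Fix $\bs\omega^*\in\zer(T)$ and let $h=\min_i1/\alpha_i^1$. Then $hI\preceq H_K\preceq H_1+(\max_i\kappa_i)\Delta_K^2I$. Since $Y_K\le\Delta_K+\|\bs q^K-\bs\omega^*\|$, Young's inequality gives
\[
2\eta(\Delta_K+E)Y_K\le2\eta(\Delta_K+E)\Delta_K+\tfrac{2\eta^2}h(\Delta_K+E)^2+\tfrac h2\|\bs q^K-\bs\omega^*\|^2 .
\]
By \eqref{eq:energy}, there is therefore a constant $a$, independent of $K$, such that
\begin{equation}\label{eq:gain}
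\sum_{k=1}^K\|\bs\delta^k\|_{H_{k-1}}^2+\tfrac h2\|\bs q^K-\bs\omega^*\|^2\le a(1+\Delta_K^2).
\end{equation}
Let $\mc I_\infty$ be the set of agents with $\sum_k\|\delta_i^k\|^2=\infty$. For these agents $1/\alpha_i^k\to\infty$, because $\kappa_i>0$. Choose $k_0\ge1$ such that $1/\alpha_i^{k-1}\ge a+1$ for all $i\in\mc I_\infty$ and $k>k_0$. The number
\[
b:=\Delta_{k_0}^2+\sum_{i\notin\mc I_\infty}\sum_{k=1}^\infty\|\delta_i^k\|^2
\]
is finite, and the sum on the left of \eqref{eq:gain} is at least $(a+1)(\Delta_K^2-b)$. Thus $\Delta_K^2\le a+(a+1)b$ for all $K$. By \eqref{eq:gain}, $Y_K$ is bounded as well.

\emph{Step 2: proof of (ii)--(iv).} As $\Delta_K$ is bounded, $H_k$ increases to a finite limit $H$, which is (iv). Lemma~\ref{lem:track} gives (iii), and Lemma~\ref{lem:err} gives $\bs e^k\to0$. As $\bs q^k$ is bounded, so is $\bs p^k$, and (ii) follows from $\res(\bs\omega^k)\le\|\bs p^k\|/k$.

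\emph{Step 3: proof of (i).} The averages $\bs\omega^k$ of the $\bs q^k$ are bounded. Their cluster points lie in $\zer(T)$, because $\bs p^k/k\to0$ and $T$ has closed graph. Let $\bs\omega^\circ$ be the projection of $\bs\omega^0$ onto $\zer(T)$ in the norm $\|\cdot\|_H$, and let $\bs d^k=\bs\omega^k-\bs\omega^\circ$. The characterization of the projection gives $\limsup_k\langle\bs\omega^0-\bs\omega^\circ,\bs d^k\rangle_H\le0$. Moreover, $\langle\bs p^k,\bs d^k\rangle\ge0$ by monotonicity, and $\bs p^k=H(\bs\omega^0-\bs q^k)+o(1)$. Hence
\[
r_k:=\langle\bs q^k-\bs\omega^\circ,\bs d^k\rangle_H\qquad\text{satisfies}\qquad\limsup_k r_k\le0 .
\]
Since $\bs q^k-\bs\omega^\circ=k\bs d^k-(k-1)\bs d^{k-1}$, we have $2r_k\ge(k+1)\|\bs d^k\|_H^2-(k-1)\|\bs d^{k-1}\|_H^2$. Multiplying by $k$ and summing, we obtain
\[
\|\bs d^K\|_H^2\le\frac2{K(K+1)}\sum_{k=1}^Kkr_k .
\]
The upper limit of this weighted average is at most zero. Thus $\bs\omega^K\to\bs\omega^\circ$, and Proposition~\ref{pr:T}(i) completes the proof.
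\end{IEEEproof}

\begin{remark}[General games]
Any game can be written as an aggregative game, by placing the decision of agent $i$ in the $i$-th block of a common space, so that $N\bar x$ is the whole profile. Theorem~\ref{th:main} therefore covers general monotone games with Lipschitz partial gradients, with messages proportional to the size of the profile. Without coupling constraints, the gap $\max_{\bs y\in\bs\Omega}\langle F(\bs y),\bs x^k-\bs y\rangle$ is at most $\operatorname{diam}(\bs\Omega)\res(\bs\omega^k)$. This improves the rate $O(k^{-1/2+\varepsilon})$ of \cite{TN} to $O(1/k)$. \hfill$\square$
\end{remark}

\subsection{Fixed step sizes}
The constant in Theorem~\ref{th:main}(ii) is not explicit. It becomes so when bounds on $L$ and $\Gamma$ are available.

\begin{theorem}\label{th:fixed}
Let Assumptions~\ref{as:convex}--\ref{as:lip} hold, and let $\kappa_i=0$ and $\alpha_i^1=\alpha\in(0,\frac1{12\Gamma L}]$ for all $i$. Then the conclusions of Theorem~\ref{th:main} hold with $\bs\omega^\circ=\proj_{\zer(T)}(\bs\omega^0)$, and
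\[
\res(\bs\omega^k)\le\frac{3(D+E)}{\alpha k}\qquad\text{for all }k\ge1. \tag*{$\square$}
\]
\end{theorem}
\begin{IEEEproof}
Take $\bs\omega^*=\proj_{\zer(T)}(\bs\omega^0)$ in \eqref{eq:energy}. Since $\alpha\eta\le\frac14$ and $\Delta_k\le Y_k$, we get $Y_k^2\le D^2+\frac12(Y_k+E)Y_k$. Hence
\begin{equation}\label{eq:Y}
Y_k\le\sqrt2D+E .
\end{equation}
Steps 2 and 3 of the previous proof now apply. Finally, by Lemma~\ref{lem:err},
\[
\alpha k\res(\bs\omega^k)\le\|\bs\omega^0-\bs q^k\|+\alpha\|\bs e^k\|\le D+Y_k+\tfrac14(Y_k+E)\le3(D+E).
\]
\end{IEEEproof}

We call an integer $\tau\ge1$ a \emph{mixing time} if $\|M(t+j\tau,t)\|\le2^{-j}$ for all $t\ge0$ and $j\ge1$. By Lemma~\ref{lem:mix}, any $\tau$ with $\theta\rho^\tau\le\frac12$ is a mixing time.

\begin{corollary}\label{cor:opt}
Let $\tau$ be a mixing time. Run Algorithm 1 with $\kappa_i=0$, $\alpha_i^1=\frac1{48L}$ and $\tau$ rounds per iteration, that is, with $\Psi(k\tau,(k-1)\tau)$ in place of $W(k)$. Then the residual is at most $\varepsilon$ after $k=\lceil144L(D+E)/\varepsilon\rceil$ gradient evaluations per agent and $k\tau$ communication rounds. \hfill$\square$
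\end{corollary}
\begin{IEEEproof}
The analysis uses only that the matrices are column stochastic, that $\varphi^k>0$, and the bound of Lemma~\ref{lem:mix}. The new matrices satisfy that bound with $\theta=1$ and $\rho=\frac12$. Apply Theorem~\ref{th:fixed} with $\Gamma=4$.
\end{IEEEproof}

To \emph{restart} Algorithm 1 after $K$ iterations, each agent resets its counter, keeps its weight $\varphi_i$, and sets $\omega_i^0=q_i^0:=\omega_i^K$, $v_i^0:=s_i^K/K$ and $s_i^0:=0$.

\begin{corollary}\label{cor:lin}
In the setting of Theorem~\ref{th:fixed}, suppose that, for some $\mu>0$,
\begin{equation}\label{eq:EB}
\dist(\bs\omega,\zer(T))\le\mu\res(\bs\omega)\quad\text{for all }\bs\omega\in\bs\Theta\text{ with }\|\bs\omega-\bs\omega^0\|\le6(D+E).
\end{equation}
Restart the algorithm every $K\ge6\mu/\alpha+10N\Gamma$ iterations. Then the iterates converge to a zero of $T$, and their distance to it after $t$ iterations in total is at most $9(D+E)2^{-\lfloor t/K\rfloor}$. \hfill$\square$
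\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:lin}.
\end{IEEEproof}

\begin{remark}
Condition \eqref{eq:EB} holds whenever $F$ is affine and the sets $\Omega_i$ are polyhedra, as in the Nash--Cournot game of \cite{BNG}. Indeed, the graph of $T$ is then a finite union of polyhedra. By \cite[Prop.~1]{Rob}, there are $\mu_0,r_0>0$ such that $\dist(\bs\omega,\zer(T))\le\mu_0\res(\bs\omega)$ whenever $\res(\bs\omega)\le r_0$. On a bounded set, the last restriction is removed by enlarging $\mu_0$. Neither strong monotonicity nor a rank condition on $C$ is needed. \hfill$\square$
\end{remark}

\section{Lower bound and counterexample}\label{sec:Sharp}
\subsection{Optimality of the rate}
Say that a coordinate of $\R^n$ becomes \emph{known} to agent $i$ when it is nonzero in a value of $F_i$ that the agent computes, or when the agent receives a message from someone who knows it. A method is \emph{zero-respecting} if the arguments at which each agent evaluates $F_i$, and its output $x_i$, are supported on the coordinates that it knows. The size of the messages is not restricted. On the games used below, Algorithm 1 started at the origin is zero-respecting.

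\begin{theorem}\label{th:lower}
For all integers $k,\tau\ge1$, there are a two-player game and a network with mixing time $\tau$ that satisfy Assumptions~\ref{as:convex}--\ref{as:lip}, with $E=0<D$ for $\bs\omega^0=0$, and have the following property. If a zero-respecting method uses at most $k$ gradient evaluations per agent, or at most $k\tau$ communication rounds, then its output $\bs\omega$ satisfies
\[
\res(\bs\omega)\ge\frac{LD}{2k+2}.
\]
Moreover, the sets $\Omega_i\subset\R^{2k+2}$ are compact, $F$ is cocoercive, and the matrices $W(k)$ are symmetric and doubly stochastic. \hfill$\square$
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

Hence, as dimension-free bounds for such methods, both counts in Corollary~\ref{cor:opt} are optimal up to an absolute constant, even under the stronger hypotheses of \cite{BNG}. The proof adapts the worst-case operator of \cite{PR} and the odd--even splitting of \cite{AS}. Related lower bounds for saddle problems are given in \cite{LRS}.

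\subsection{First-order tracking with fixed step sizes}
Suppose that $m=1$, $C_i=0$ and $c_i=1$, so that the coupling constraint is always strictly satisfied. If the dual variables of \cite[Alg.~3]{BNG} start at zero, they remain zero. With a fixed step $\alpha$ and a fixed relaxation $\gamma$, that algorithm starts from $\bs\sigma^0=\bs x^0$ and reads
\begin{equation}\label{eq:BNG}
\begin{aligned}
\hat{\bs\sigma}^k&=W\bs\sigma^k,\\
x_i^{k+1}&=x_i^k+\gamma\big(\proj_{\Omega_i}(x_i^k-\alpha F_i(x_i^k,\hat\sigma_i^k))-x_i^k\big),\\
\bs\sigma^{k+1}&=\hat{\bs\sigma}^k+\bs x^{k+1}-\bs x^k .
\end{aligned}
\end{equation}
Every step size allowed by \cite[Assumption 6]{BNG} is smaller than $2$.

\begin{theorem}\label{th:counter}
There are a two-player game with a unique GNE and a constant matrix $W$ that satisfy Assumptions 1--5 of \cite{BNG} and have the following property. There are initial points arbitrarily close to the GNE from which, for every $\alpha\in(0,2)$ and every $\gamma\in(0,1]$, the iteration \eqref{eq:BNG} does not converge to the GNE. \hfill$\square$
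\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:counter}.
\end{IEEEproof}

In the example, the pseudo-gradient rotates the state at a rate $\psi$ that tends to zero at the equilibrium. Cocoercivity supplies a damping of order $\psi^2$, whereas the lag of the tracker pushes outward at order $\alpha\gamma\psi$. Close to the equilibrium, the lag dominates.

\section{Conclusion}\label{sec:Con}
Monotone aggregative games with affine coupling constraints can be solved on time-varying digraphs at the centralized rate $O(1/k)$, with one communication round per iteration and with non-vanishing, locally chosen step sizes. The algorithm of \cite{BNG} does not converge with fixed steps in general, so a change of algorithm was needed.

Two questions remain open. The first is whether a self-tuned rule can also attain the optimal constant of Corollary~\ref{cor:opt}. The second is the extension to nonlinear coupling constraints, since our tracking identities use that the mappings $\xi_i$ are affine.

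\appendix

\subsection{Proof of Lemma \ref{lem:mix}}\label{app:mix}
Let $B=NQ$ and $\beta=\epsilon^B$. As $k$ increases, the support of a column of $\Psi(k,t)$ never shrinks, and it gains an element every $Q$ rounds until it equals $\mc I$. Hence all the entries of $\Psi(t+B,t)$ are at least $\beta$. Since $\1^\top\varphi^t=N$, it follows that $\varphi_i^k\ge\beta$ for $k\ge B$. For $k<B$, we have $\varphi_i^k\ge\epsilon^k\ge\beta$.

The matrix $\Psi(t+B,t)-\beta\1\1^\top$ is nonnegative, with column sums $1-N\beta$. So $\Psi(t+B,t)$ multiplies the $\ell^1$ norm of a zero-sum vector by at most $1-\beta$, and no $W(k)$ increases that norm. For $y\in\R^N$,
\[
M(k,t)y=\diag(\varphi^k)^{-1}\Psi(k,t)\big(y-\tfrac1N(\1^\top y)\varphi^t\big).
\]
The vector in parentheses has zero sum and $\ell^1$ norm at most $2\sqrt N\|y\|$. Therefore
\[
\|M(k,t)\|\le2\sqrt N\beta^{-1}(1-\beta)^{\lfloor(k-t)/B\rfloor},
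\]
and we can take $\theta=2\sqrt N/(\beta(1-\beta))$ and $\rho=(1-\beta)^{1/B}$. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{pr:T}}\label{app:T}
On $\bs\Theta$, the projections in $G_i$ have no effect, and the $i$-th block of $G(\bs\omega)$ is
\[
\col\big(F_i(x_i,\bar x)+C_i^\top\bar\lambda,\ \tfrac1N(c-C\bs x)\big).
\]

(i) The primal components of $T(\bs\omega)$ and $U(\bs x,\bar\lambda)$ coincide. Fix a constraint $j$. If $\bar\lambda_j>0$, choose an agent $i$ with $\lambda_{i,j}>0$. Otherwise all the $\lambda_{i,j}$ vanish, and we choose any $i$. In both cases, $\nc_{\R_{\ge0}}(\lambda_{i,j})=\nc_{\R_{\ge0}}(\bar\lambda_j)$. So the $j$-th dual component of $U(\bs x,\bar\lambda)$ is $N$ times the $(i,j)$-th dual component of $T(\bs\omega)$. Summing the squared distances to zero proves the claim.

(ii) For $\bs\omega,\bs\omega'\in\bs\Theta$, the terms containing $C$ cancel, and
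\[
\langle G(\bs\omega)-G(\bs\omega'),\bs\omega-\bs\omega'\rangle=\langle F(\bs x)-F(\bs x'),\bs x-\bs x'\rangle\ge0 .
\]
Thus $T$ is monotone. Its graph is closed because $G$ is continuous. By Minty's lemma, $\zer(T)$ consists of the $\bs\omega\in\bs\Theta$ such that $\langle G(\bs\omega'),\bs\omega'-\bs\omega\rangle\ge0$ for all $\bs\omega'\in\bs\Theta$, so it is closed and convex. A zero $(\bs x^*,\lambda^*)$ of $U$ gives a zero of $T$ by setting $\lambda_i=\lambda^*$ for all $i$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:track}}\label{app:track}
We show by induction that $\bs v^k$ and $\bs s^k$ have averages $\bar\xi(\bs q^k)$ and $k\bar\xi(\bs\omega^k)$. This is true for $k=0$. Suppose that it holds for $k-1$. The matrix $W(k)$ preserves averages and $\bar\xi$ is affine. So $\hat{\bs v}^k$ has average $\bar\xi(\bs q^{k-1})$, and
\begin{equation}\label{eq:avg}
\tfrac1N\textstyle\sum_i\hat s_i^k=\bar\xi(\bs q^{k-1})+(k-1)\bar\xi(\bs\omega^{k-1})=k\bar\xi(\bs\omega^k)-\frac1N\sum_if_i^k .
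\end{equation}
Adding $\bs f^k$ to $\hat{\bs v}^k$ and $\hat{\bs s}^k$ completes the induction.

The tracking variables satisfy $\hat{\bs v}^1=\hat{\bs s}^1=W(1)\bs v^0$ and
\[
\hat{\bs v}^{k+1}=W(k+1)(\hat{\bs v}^k+\bs f^k),\qquad \hat{\bs s}^{k+1}=W(k+1)(\hat{\bs s}^k+\hat{\bs v}^k+2\bs f^k).
\]
By induction,
\[
\hat{\bs v}^k=\Psi(k,0)\bs v^0+\sum_{t=1}^{k-1}\Psi(k,t)\bs f^t,\qquad
\hat{\bs s}^k=k\Psi(k,0)\bs v^0+\sum_{t=1}^{k-1}(k-t+1)\Psi(k,t)\bs f^t .
\]
Apply $\diag(\varphi^k)^{-1}-\frac1N\1\1^\top$ to the second identity. Using \eqref{eq:avg} and $\1^\top\Psi(k,t)=\1^\top$, we obtain
\[
k\big(\hat{\bs\xi}^k-\1\otimes\bar\xi(\bs\omega^k)\big)=kM(k,0)\bs v^0+\sum_{t=1}^{k-1}(k-t+1)M(k,t)\bs f^t-\tfrac1N\1\1^\top\bs f^k .
\]
Since $M(k,0)\varphi^0=0$, we may replace $\bs v^0$ by $\bs v^0-\varphi^0\otimes\bar\xi(\bs\omega^0)$. Also, $\|\bs f^t\|_*\le\sqrt2\|\bs\delta^t\|$ by \eqref{eq:lipxi}. Lemma~\ref{lem:mix} and $\theta\ge1$ now give
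\[
k\|\hat{\bs\xi}^k-\1\otimes\bar\xi(\bs\omega^k)\|_*\le\theta k\rho^kE+\sqrt2\,\theta\sum_{t=1}^k(k-t+1)\rho^{k-t}\|\bs\delta^t\| .
\]
We have $\sum_{k\ge1}k\rho^k\le\sum_{j\ge0}(j+1)\rho^j=(1-\rho)^{-2}$. Over $1\le k\le K$, the first term therefore has $\ell^2$ norm at most $\Gamma E$. By Young's convolution inequality, the second has $\ell^2$ norm at most $\sqrt2\,\Gamma\Delta_K$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:energy}}\label{app:energy}
Let $V_k=\langle\bs p^k,\bs q^k-\bs\omega^k\rangle$. Then $V_1=0$, because $\bs q^1=\bs\omega^1$. By the definition of $\bs q^{k+1}$,
\[
\bs q^{k+1}-\bs\omega^{k+1}=k(\bs\omega^{k+1}-\bs\omega^k),\qquad \bs q^{k+1}-\bs\omega^k=(k+1)(\bs\omega^{k+1}-\bs\omega^k).
\]
Monotonicity and Lemma~\ref{lem:err} give $\langle\frac{\bs p^{k+1}}{k+1}-\frac{\bs p^k}k,\bs\omega^{k+1}-\bs\omega^k\rangle\ge0$. After multiplication by $k(k+1)$, this becomes
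\[
V_{k+1}\ge\langle\bs p^k,\bs q^{k+1}-\bs\omega^k\rangle=V_k+\langle\bs p^k,\bs\delta^{k+1}\rangle .
\]
Monotonicity also gives $\langle\bs p^K,\bs\omega^K-\bs\omega^*\rangle\ge0$, that is, $V_K\le\langle\bs p^K,\bs q^K-\bs\omega^*\rangle$. Hence
\begin{equation}\label{eq:passive}
\sum_{k=1}^{K-1}\langle\bs p^k,\bs\delta^{k+1}\rangle+\langle\bs p^K,\bs\omega^*-\bs q^K\rangle\le0 .
\end{equation}
Put $\bs u^k=\bs q^k-\bs\omega^0$ for $1\le k\le K$, and $\bs u^{K+1}=\bs\omega^*-\bs\omega^0$. Then \eqref{eq:passive} reads $\sum_{k=1}^K\langle\bs e^k-H_k\bs u^k,\bs u^{k+1}-\bs u^k\rangle\le0$, or equivalently
\[
\sum_{k=1}^K\Big(\|\bs u^{k+1}-\bs u^k\|_{H_k}^2+\|\bs u^k\|_{H_k}^2-\|\bs u^{k+1}\|_{H_k}^2\Big)\le-2\sum_{k=1}^K\langle\bs e^k,\bs u^{k+1}-\bs u^k\rangle .
\]
Since $H_k$ is nondecreasing and $\bs u^1=\bs\delta^1$,
\[
\sum_{k=1}^K\big(\|\bs u^k\|_{H_k}^2-\|\bs u^{k+1}\|_{H_k}^2\big)\ge\|\bs\delta^1\|_{H_0}^2-\|\bs\omega^*-\bs\omega^0\|_{H_K}^2 .
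\]
The differences $\bs u^{k+1}-\bs u^k$ are $\bs\delta^2,\dots,\bs\delta^K$ and $\bs\omega^*-\bs q^K$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:err}, the error term is at most $2\eta(\Delta_K+E)Y_K$. This proves \eqref{eq:energy}. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:lin}}\label{app:lin}
The proof of Theorem~\ref{th:fixed} uses the initial state only through the relations
\[
\bs q^0=\bs\omega^0\in\bs\Theta,\qquad \bs s^0=0,\qquad \tfrac1N\textstyle\sum_iv_i^0=\bar\xi(\bs\omega^0),\qquad M(k,0)\varphi^0=0 .
\]
After a restart, the third relation holds by Lemma~\ref{lem:track}. The fourth holds with the time origin shifted, because $M(k,t)\varphi^t=0$ for all $k>t$. Lemma~\ref{lem:mix} is uniform in the starting time. Thus Theorem~\ref{th:fixed} and \eqref{eq:Y} apply to each cycle $j=0,1,\dots$, with its own initial values $D_j$ and $E_j$. Write $R_j=D_j+E_j$.

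Within cycle $j$, \eqref{eq:Y} gives $\|\bs q^k-\bs\omega^0\|\le3R_j$. By averaging, all the iterates of the cycle lie within $3R_j$ of its initial point. At the end of the cycle,
\[
\bs s^K-K\varphi^K\otimes\bar\xi(\bs\omega^K)=K\diag(\varphi^K)\big(\hat{\bs\xi}^K-\1\otimes\bar\xi(\bs\omega^K)\big)+\bs f^K .
\]
Since $\varphi_i^K\le N$ and $\sqrt2\Delta_K\le2R_j$, Lemma~\ref{lem:track} yields $KE_{j+1}\le(3N\Gamma+2)R_j\le5N\Gamma R_j$.

Suppose that $R_\ell\le2^{-\ell}R_0$ for all $\ell\le j$. Then cycle $j$ ends within $6R_0$ of the original initial point, so \eqref{eq:EB} and Theorem~\ref{th:fixed} give $KD_{j+1}\le3\mu R_j/\alpha$. By the choice of $K$, $R_{j+1}\le R_j/2$, which completes the induction.

The initial points of the cycles thus form a Cauchy sequence. Its limit belongs to $\zer(T)$, because $D_j\to0$. Every iterate of cycle $j$ is within $3R_j+\sum_{\ell\ge j}3R_\ell\le9\cdot2^{-j}R_0$ of this limit. \hfill$\blacksquare$

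\subsection{Proof of Theorem \ref{th:lower}}\label{app:lower}
Let $n=2k+2$, $\Omega_i=[-2,2]^n$, $\Sigma_i=\R^n$, $m=1$, $C_i=0$ and $c_i=1$. Let $P_1$ and $P_2$ be the projections onto the odd and the even coordinates, which we say are owned by agents 1 and 2, respectively. Define $Sy=\col(-y_n,y_1,\dots,y_{n-1})$, $b=\col(2,0,\dots,0)$ and
\[
J_i(x,\sigma)=\tfrac12\|x-P_i(S(2\sigma-x)+b)\|^2,\qquad\text{so that}\qquad F_i(x,\sigma)=x-P_i(S(2\sigma-x)+b).
\]
Assumption~\ref{as:lip} holds with $L=2$. The pseudo-gradient $F(\bs x)=\bs x-\col(P_1Sx_2+b,P_2Sx_1)$ is the identity minus a nonexpansive mapping, so it is $\frac12$-cocoercive. The point $x_i=P_i\1$, $\lambda_i=0$ is a zero of $T$. Hence $D\le\sqrt n$, and $E=0$ because $c_1=c_2$. Let $W(t)=\frac12\1\1^\top$ if $\tau$ divides $t$, and $W(t)=I$ otherwise. Then $\tau$ is a mixing time.

Let $\ell<n$ be the largest coordinate known to either agent, with $\ell=0$ at the start. Beyond $\ell$, an evaluation of $F_i$ can reveal only the coordinate $\ell+1$, and only if agent $i$ owns it. So $k$ evaluations per agent leave $\ell\le2k$. Moreover, the owner of $\ell+1$ does not own $\ell+2$, so $\ell$ grows by at most one in any period without an exchange of messages. So $k\tau$ rounds leave $\ell\le k+1$. In both cases, the $n$-th coordinates of the outputs $x_1$ and $x_2$ vanish.

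We may assume that $\bs\omega\in\bs\Theta$, since otherwise the residual is infinite. Put $y=P_1x_1+P_2x_2$ and $y_0=2$. As $y_n=0$, the $j$-th entry of the gradient of the owner of coordinate $j$ is $g_j=y_j-y_{j-1}$, for $1\le j\le n$. If $y_j=2$, then $g_j\ge0$, and if $y_j=-2$, then $g_j\le0$. Hence adding a normal vector cannot decrease $|g_j|$. Since $\sum_jg_j=-2$,
\[
\res(\bs\omega)\ge\|g\|\ge2/\sqrt n\ge LD/n .
\]
The same computation shows that the origin is not a zero of $T$, so $D>0$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:counter}}\label{app:counter}
\emph{The game.} Identify $\R^2$ with $\mathbb C$, with the real inner product $\langle\cdot,\cdot\rangle$. Let $n=4$ and write $x_1=(u_1,t_1)$ and $x_2=(t_2,u_2)$ in $\mathbb C^2$. The set $\Omega_i$ is defined by $|u_i|\le1$ and $t_i=0$. Let
\[
\psi(r)=\frac1{100+\log(1+1/r)}\quad(r>0),\qquad\psi(0)=0 .
\]
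For $r>0$ we have $\psi'=\psi^2/(r(1+r))$. It follows that $0<\psi\le\frac1{100}$, $0<r\psi'\le\psi^2$ and $r^2|\psi''|\le3\psi^2$. With $r^2=|u_1|^2+|u_2|^2$ and $a=\im/12$, define
\[
\Phi=6\int_0^r\psi(s)^2s\,ds,\qquad B=\psi(r)\langle u_1,u_2\rangle .
\]
The costs of agents 1 and 2 are
\[
\Phi-B+\langle at_2,u_1\rangle\qquad\text{and}\qquad\Phi+B+\langle at_1,u_2\rangle .
\]
We obtain $J_i(x_i,\sigma)$ by substituting $2\sigma-x_i$ for the decision of the opponent. Then $F_i(x_i,\sigma)$ is the partial gradient of the $i$-th cost in $x_i$, evaluated at the same substitution. Its $t_i$-component is zero. Let $W=\frac14\left[\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right]$.

\emph{The assumptions.} The bounds on $\psi$ and $|\langle u_1,u_2\rangle|\le r^2/2$ give, for $r>0$,
\[
6\psi^2I\preceq\nabla^2\Phi\preceq18\psi^2I,\qquad
\Big\|\nabla^2B-\psi\left[\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right]\Big\|\le2\psi^2+\tfrac32\psi^2\le4\psi^2 .
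\]
Both Hessians are bounded and tend to zero at the origin. Hence $\Phi$ and $B$ are twice continuously differentiable, and the $F_i$ are globally Lipschitz. When $t_1=t_2=0$, the Jacobian of the pseudo-gradient in $(u_1,u_2)$ is
\[
A=\psi\left[\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right]+R,\qquad\text{with}\quad\langle Rz,z\rangle\ge2\psi^2\|z\|^2\quad\text{and}\quad\|R\|\le22\psi^2 .
\]
So $\|A\|\le1.22\,\psi$, and $\langle Az,z\rangle\ge2\psi^2\|z\|^2\ge\|Az\|^2$ for all $z$. Integration along segments and Jensen's inequality show that $F$ is $1$-cocoercive and strictly monotone on $\{t_1=t_2=0\}$. In particular, each cost is convex in the agent's own decision when the opponent's decision is feasible. Since $F(0)=0$, the origin is the unique GNE. It lies in the relative interior of $\bs\Omega$ and satisfies the coupling constraint strictly. Thus Assumptions 1--5 of \cite{BNG} hold.

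\emph{Reduction by symmetry.} In \eqref{eq:BNG}, we have $\hat\sigma_1^k+\hat\sigma_2^k=x_1^k+x_2^k$. Write $\hat\sigma_1^k-\hat\sigma_2^k=(d_1^k,-d_2^k)$. Then
\begin{equation}\label{eq:d}
d_i^0=\tfrac12u_i^0,\qquad d_i^{k+1}=\tfrac12(d_i^k+u_i^{k+1}-u_i^k).
\end{equation}
In place of the opponent's decision, agent 1 uses $2\hat\sigma_1-x_1=(d_1,u_2-d_2)$, and agent 2 uses $2\hat\sigma_2-x_2=(u_1-d_1,d_2)$. Suppose that $(u_1,d_1)=(u,d)$ and $(u_2,d_2)=(\im u,\im d)$. Both agents then evaluate $\psi$ at $r=(|u|^2+|u-d|^2)^{1/2}$. Since $\langle u-d,\im u\rangle=-\langle u,\im(u-d)\rangle$, their gradients in $u_1$ and $u_2$ are $g$ and $\im g$, where
\begin{equation}\label{eq:g}
g=ad-\im\psi(u-d)+\beta u,\qquad \beta=6\psi^2-\frac{\psi'}r\langle u,\im(u-d)\rangle,\qquad|\beta|\le7\psi^2 .
\end{equation}
The projection onto the unit disc commutes with multiplication by $\im$, so the iteration preserves the symmetry. We start from $u_1^0=u^0$ and $u_2^0=\im u^0$, with any $0<|u^0|\le1$, and follow $(u^k,d^k)$. Put $h=\alpha\gamma\in(0,2)$.

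\emph{An invariant cone.} If $|d^k|\le|u^k|$, then \eqref{eq:g} gives $|g^k|\le|u^k|/6$. Hence $|u^{k+1}-u^k|\le h|g^k|\le|u^k|/3$, and \eqref{eq:d} yields
\[
|d^{k+1}|\le\tfrac23|u^k|\le|u^{k+1}| .
\]
By induction, these inequalities hold for all $k$, and $u^k\ne0$.

\emph{Non-convergence.} Suppose that $u^k\to0$. Then $d^k\to0$, and the value $\psi_k>0$ of $\psi$ at step $k$ tends to zero. For large $k$ the projection is inactive, so $u^{k+1}-u^k=-hg^k$. By \eqref{eq:d} and \eqref{eq:g}, the ratio $\varrho_k=|d^k|/|u^k|$ satisfies
\[
\varrho_{k+1}\le\tfrac32\cdot\tfrac12\big(\varrho_k+\tfrac16\varrho_k+o(1)\big)=\tfrac78\varrho_k+o(1).
\]
Therefore $\varrho_k\to0$. Define $\zeta^k=u^k-\frac{2ha}{1+ha}d^k=u^k(1+o(1))$. Then $\zeta^k\to0$, and $\zeta^k\ne0$ for large $k$. Using \eqref{eq:d} and \eqref{eq:g} once more,
\[
\zeta^{k+1}-\zeta^k=\frac{u^{k+1}-u^k+had^k}{1+ha}=-\frac{h(g^k-ad^k)}{1+ha}=h\psi_k\zeta^k\Big(\frac{\im}{1+ha}+o(1)\Big).
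\]
The real part of $\im/(1+ha)$ is $(h/12)/(1+h^2/144)>0$. Hence $|\zeta^{k+1}|\ge|\zeta^k|>0$ for all large $k$, which contradicts $\zeta^k\to0$. \hfill$\blacksquare$

\end{document}
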